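\documentclass{amsproc}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mean}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[A four-well energy]{A four-well energy that is not relaxed by laminates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set of four matrices is constructed for which the quasiconvex and the rank-one convex envelope of the squared distance function are different. The example is stable under perturbations of the set. It is also shown that the number four cannot be lowered.
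\end{abstract}

\maketitle

\section{Introduction}

A multi-well energy is a non-negative function of a matrix that attains its minimum on a prescribed set $K$, the set of wells. The simplest one is
\begin{equation}\label{eq:W}
W_K(F)=\dist^2(F,K)=\min_{A\in K}|F-A|^2,
\end{equation}
where $K$ is finite. Energies of this kind are standard models for solids that can exist in several phases \cite{BJ,Mu1}. The least energy of a fine mixture of the phases with average gradient $F$ is the value $QW_K(F)$ of the quasiconvex envelope. If the mixture has to be built by repeated layering, that is, if it has to be a laminate, one obtains instead the rank-one convex envelope $RW_K(F)\ge QW_K(F)$.

For two wells, Kohn \cite{K} and Pipkin \cite{P} showed in 1991 that the two envelopes agree. Kohn also reformulated the problem for any number of wells in Fourier space, and left the case of three or more wells open. Bounds, and attainability results for special configurations, were later obtained for this and related models in \cite{SW,GMH,PS}. In the opposite direction, \v{S}ver\'ak \cite{S} answered Morrey's question \cite{Mo} by showing that rank-one convexity does not imply quasiconvexity. Finite versions of his example, due to James and to Milton, use seven or eight phases, see \cite{Mu1} and \cite[Chapter 31]{Mi}. We know of no example of the form \eqref{eq:W} with fewer wells in the literature. This raises the question of how many wells are needed for lamination to fail.

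The answer turns out to be four. In Theorem \ref{thm:main}, we exhibit a set $K$ of four $7\times4$ matrices and a matrix $F_0$ such that
$$QW_K(F_0)<RW_K(F_0).$$
To see that this is the smallest possible number, we check in Proposition \ref{prop:three} that no set of three matrices has this property.

As in \cite{S}, our microstructure begins with three plane waves whose frequencies add up to zero. The way in which it beats laminates is, however, different. The volume fractions of four phases form a tetrahedron, and three triangular waves sweep out the boundary of this tetrahedron. To leading order, this costs exactly as much as a laminate that moves from the centre directly to the edges. We break the tie by offering a small reward for layering parallel to one of the faces. The three waves collect a fixed part of this reward, and the main work is to prove that laminates collect almost none of it.

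Section \ref{sec:not} contains the definitions, the classical results that we use and the geometry of the tetrahedron. In Section \ref{sec:U}, we construct the function that bounds the energy of laminates. The counterexample is given in Section \ref{sec:main}, and sets with fewer wells are treated in Section \ref{sec:three}.

\section{Notation and prerequisites}\label{sec:not}

For a matrix $A\in\R^{m\times d}$, we write $|A|$ for the Frobenius norm and $\|A\|$ for the operator norm. By the singular value decomposition,
\begin{equation}\label{eq:svd}
\min_{\operatorname{rank}B\le1}|B-A|^2=|A|^2-\|A\|^2.
\end{equation}
The mean value of a periodic function $h$ on $\R^d$ is denoted by $\mean{h}$.

\begin{definition}
A continuous function $f\colon\R^{m\times d}\to\R$ is \emph{rank-one convex} if $t\mapsto f(F+tB)$ is convex whenever $\operatorname{rank}B\le1$. It is \emph{quasiconvex} if $f(F)\le\mean{f(F+\nabla u)}$ for every $F$ and every Lipschitz map $u\colon\R^d\to\R^m$ that is periodic with respect to some lattice. For a continuous function $W\ge0$, the largest rank-one convex and the largest quasiconvex function below $W$ are denoted by $RW$ and $QW$.
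\end{definition}

The next two theorems are classical and can be found in \cite[Chapters 5 and 6]{D}. The second one goes back to \cite{T}.

\begin{theorem}[Morrey, Dacorogna]\label{thm:MD}
Quasiconvex functions are rank-one convex, so that $QW\le RW$. Moreover, $QW(F)$ is the infimum of $\mean{W(F+\nabla u)}$ over all smooth $\Z^d$-periodic maps $u$.
\end{theorem}

\begin{theorem}[Terpstra]\label{thm:T}
If a quadratic form on $\R^{2\times d}$ is non-negative on all matrices of rank one, then it becomes non-negative on $\R^{2\times d}$ after adding a suitable linear combination of the $2\times2$ minors.
\end{theorem}

If $U$ is a continuous function on a convex set, the inequality $\partial_c^2U\ge a$ means that $t\mapsto U(p+tc)-at^2/2$ is convex for every $p$, on the interval where it is defined. Such inequalities are preserved under mollification.

We now fix the notation for the tetrahedron. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$ and let $\Delta$ be the convex hull of the points
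$$v_0=(1,1,1),\quad v_1=(1,-1,-1),\quad v_2=(-1,1,-1),\quad v_3=(-1,-1,1).$$
Put
$$\ell_k(p):=-v_k\cdot p,\qquad N(p):=\max_{0\le k\le3}\ell_k(p).$$
Then $N$ is convex and non-negative, $N(v_k)=1$ and $\Delta=\{N\le1\}$. The four cones $C_k:=\{\ell_k=N\}$ cover $\R^3$, and $C_k$ is the cone over the face opposite to $v_k$. We single out $C_0$ and use the linear coordinates
$$\mu_j:=\tfrac14(\ell_0-\ell_j),\qquad j=1,2,3.$$
They satisfy $p=\sum_j\mu_j(p)v_j$ and $\mu_1+\mu_2+\mu_3=\ell_0$, and $C_0$ is the set where all three are non-negative. Finally, let
$$w:=\tfrac1{\sqrt6}(2,-1,-1).$$
This unit vector is parallel to the face opposite to $v_0$. Writing $\mu=(\mu_1,\mu_2,\mu_3)$, we record that
\begin{equation}\label{eq:dirs}
\begin{gathered}
\ell_k(e_j)^2=1,\qquad \mu(-2e_1)=(0,1,1),\qquad |\mu_j(c)|\le|c|,\\
\ell_0(w)=0,\qquad \mu(w)=\tfrac1{\sqrt6}\big(1,-\tfrac12,-\tfrac12\big),\qquad \ell_j(w)^2\ge\tfrac23\quad(j=1,2,3).
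\end{gathered}
\end{equation}

\section{The function $U$ and its properties}\label{sec:U}

We need a convex function on $\Delta$ that has a prescribed amount of convexity in the directions $e_1,e_2,e_3$ and $w$, and whose oscillation is as small as possible. Without the direction $w$, there is a simple choice.

\begin{example}\label{ex:N}
The function $N^2$ is convex and, by \eqref{eq:dirs}, it satisfies $\partial_{e_j}^2N^2\ge2$. Its oscillation on $\Delta$ equals $1$. This is optimal, since $\Delta$ contains the segment from $-e_1$ to $e_1$. However, $N^2$ is constant in the direction $w$ inside $C_0$.\hfill$\lozenge$
\end{example}

Adding $\delta(w\cdot p)^2$ would repair this, but at a price comparable to $\delta$. In order to pay much less, we use the function
$$H:=\Big(\frac1{\mu_1}+\frac1{\mu_2}+\frac1{\mu_3}\Big)^{-1}$$
in the interior of $C_0$, extended by zero to $\R^3$. It is continuous and $0\le H\le N$.

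For a point $p$ in the interior of $C_0$ and a direction $c\in\R^3$, define
$$\omega_j:=\frac{H(p)}{\mu_j(p)},\qquad y_j:=\frac{\mu_j(c)}{\mu_j(p)},\qquad \bar y:=\sum_j\omega_jy_j,\qquad \sigma^2:=\sum_j\omega_j(y_j-\bar y)^2.$$
The numbers $\omega_j$ are positive and have sum $1$. Differentiating twice in the direction $c$ gives
\begin{equation}\label{eq:Hder}
H'=H\bar y,\qquad H''=-2H\sigma^2.
\end{equation}
From now on, $\gamma:=1/16$.

\begin{lemma}\label{lem:H}
The following statements hold in the interior of $C_0$.
\begin{itemize}
\item[(i)] For every $c$, we have $|H\bar y|\le|c|$.
\item[(ii)] If $c=-2e_j$ and $0<\beta\le2/N$, then $2\sigma^2-2\gamma\beta\bar y+\gamma(1-\gamma)\beta^2\ge0$.
\item[(iii)] If $c=w$, then $H\sigma^2\ge1/(648N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{eq:dirs} and the identity $H\bar y=\sum_j\omega_j^2\mu_j(c)$.

In (ii), we may assume by symmetry that $j=1$. Then $y_1=0$, and hence $\sigma^2\ge\omega_1\bar y^2$. If $\omega_1\ge1/2$, the expression in question is at least
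$$\bar y^2-2\gamma\beta\bar y+\gamma(1-\gamma)\beta^2=(\bar y-\gamma\beta)^2+\gamma(1-2\gamma)\beta^2\ge0.$$
If $\omega_1<1/2$, then $H\bar y=\omega_2^2+\omega_3^2\ge1/8$. Therefore
$$\omega_1\bar y\ge\frac{\omega_1}{8H}=\frac1{8\mu_1}\ge\frac1{8N}\ge\gamma\beta,$$
which gives $\sigma^2\ge\gamma\beta\bar y$.

For (iii), choose $i$ with $\omega_i\ge1/3$, and then $j$ such that $\mu_i(w)$ and $\mu_j(w)$ have opposite signs. Since $\sigma^2=\sum_{k<l}\omega_k\omega_l(y_k-y_l)^2$, we obtain
$$H\sigma^2\ge H\omega_i\omega_jy_i^2=\frac{\omega_i^3\,\mu_i(w)^2}{\mu_j(p)}\ge\frac1{27\cdot24\,N}.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:U}
For every $\tau\in(0,1)$, there exist $\delta\in(0,1)$ and a continuous function $U$ on $2\Delta$ such that
\begin{itemize}
\item[(a)] $U$ is convex,
\item[(b)] $\partial_{e_j}^2U\ge2$ for $j=1,2,3$,
\item[(c)] $\partial_w^2U\ge2\delta$,
\item[(d)] $\max_kU(v_k)-\min U\le1+\tau\delta$.
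\end{itemize}
\end{proposition}

\begin{proof}
Choose first $r\in(0,1)$ and then $\eta\in(0,r)$ so small that
\begin{equation}\label{eq:par}
r^\gamma+\frac{4\eta}{r^2}\le\frac{\tau}{1296}.
\end{equation}
Put $\delta:=\eta/1296$ and
$$U:=N^2+\eta r^\gamma N-\eta(N+r)^\gamma H+\frac{\eta^2}{r^2}|p|^2.$$
Since $H(v_k)=0$, we have $U(v_k)=1+\eta r^\gamma+3\eta^2/r^2$. On $2\Delta$, we also have $U\ge N^2-2\eta N\ge-\eta^2$. Thus (d) follows from \eqref{eq:par}.

By continuity, it suffices to prove (a), (b) and (c) along a dense set of lines with the given direction $c$. We may therefore assume that the line meets at most two of the cones $C_k$ at any one point, and that it crosses their walls transversally. The restriction of $U$ to such a line is piecewise smooth. We check that its derivative jumps upwards at the walls, and then estimate its second derivative inside the cones.

Near a wall between two cones different from $C_0$, we have $H=0$, and the remaining terms of $U$ are convex. Suppose now that the line passes from $C_j$ into $C_0$, so that $\mu_j(c)>0$. At the crossing point, $\mu_j$ vanishes and the other two coordinates are positive. The derivative of $N$ jumps by $\ell_0(c)-\ell_j(c)=4\mu_j(c)$, and the derivative of $H$ jumps from $0$ to $\mu_j(c)$. Hence, the derivative of $U$ jumps by
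$$\mu_j(c)\big(8N+4\eta r^\gamma-\eta(N+r)^\gamma\big).$$
This is non-negative, because $\eta(N+r)^\gamma\le\eta r^\gamma+(\eta/r)N$ and $\eta<r$. A line that leaves $C_0$ is treated by reversing its orientation.

Inside $C_k$ with $k\neq0$, we have $U''\ge2\ell_k(c)^2$. By \eqref{eq:dirs}, this gives all three of the required bounds.

Inside $C_0$, put $b:=\ell_0(c)$ and $\beta:=b/(N+r)$. By \eqref{eq:Hder},
$$U''=2b^2+\eta(N+r)^\gamma H\big(2\sigma^2-2\gamma\beta\bar y+\gamma(1-\gamma)\beta^2\big)+\frac{2\eta^2}{r^2}|c|^2.$$
For arbitrary $c$, Lemma \ref{lem:H}(i) and the inequality $\gamma(N+r)^{\gamma-1}\le1/r$ yield
$$U''\ge2b^2-\frac{2\eta}{r}|b||c|+\frac{2\eta^2}{r^2}|c|^2\ge0.$$
For $c=-2e_j$, we have $b=2$, and Lemma \ref{lem:H}(ii) yields $U''\ge8=2|c|^2$. For $c=w$, we have $b=0$. As $N\le2$, Lemma \ref{lem:H}(iii) yields
$$U''\ge\frac{2\eta N^{\gamma-1}}{648}\ge\frac{\eta}{648}=2\delta.\qedhere$$
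\end{proof}

\section{The main theorem}\label{sec:main}

Consider in $\R^4$ the unit vectors
$$\xi_1=(1,0,0,0),\qquad \xi_2=\big(-\tfrac12,\tfrac{\sqrt3}2,0,0\big),\qquad \xi_3=\big(-\tfrac12,-\tfrac{\sqrt3}2,0,0\big),$$
$$\xi_4=(0,0,1,0),\qquad \xi_5=(0,0,0,1),$$
and observe that $\xi_1+\xi_2+\xi_3=0$. Given $\eps,\delta\in(0,1)$, we define an injective linear map $L\colon\R^3\to\R^{7\times4}$ row by row as
\begin{equation}\label{eq:L}
Lp:=\begin{pmatrix}
\sqrt{1+\eps}\;p_1\,\xi_1\\
\sqrt{1+\eps}\;p_2\,\xi_2\\
\sqrt{1+\eps}\;p_3\,\xi_3\\
p_1\,\xi_4\\
p_2\,\xi_4\\
p_3\,\xi_4\\
\sqrt{1+\eps\delta}\;(w\cdot p)\,\xi_5
\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:main}
There exists $\delta\in(0,1)$ such that the following holds for all sufficiently small $\eps>0$. Let
$$K:=\{Lv_0,Lv_1,Lv_2,Lv_3\}\subseteq\R^{7\times4},$$
and let $F_0\in L(\R^3)$ be the matrix that has the same distance to all four elements of $K$. Then
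$$QW_K(F_0)<RW_K(F_0).$$
In particular, $RW_K$ is not quasiconvex.
\end{theorem}

\begin{proof}
Let $\tau:=1/1000$, and let $\delta$ and $U$ be given by Proposition \ref{prop:U}. We write $W:=W_K$ and denote by $\rho$ the common distance from $F_0$ to the wells. The proof has four steps. The first one, which follows the approach of \cite{K}, transfers the problem to the tetrahedron.

\textit{Step 1:} For $F\in\R^{7\times4}$ and $p\in\Delta$, define
$$E(F,p):=|F-Lp|^2-|F_0-Lp|^2+\rho^2+|p|^2-3.$$
Since $|v_k|^2=3$, we have
\begin{equation}\label{eq:E}
E(F,v_k)=|F-Lv_k|^2\quad\text{and}\quad E(F_0,p)=\rho^2-3+|p|^2.
\end{equation}
Let $F_s=(1-s)F+sF'$ and $p_s=(1-s)p+sp'$, where $s\in[0,1]$, and put $c=p'-p$. As $E$ is a quadratic polynomial,
$$E(F_s,p_s)=(1-s)E(F,p)+sE(F',p')-s(1-s)\big(|F'-F-Lc|^2-|Lc|^2+|c|^2\big).$$
Introduce the function
$$G(c):=\frac{\|Lc\|^2-|c|^2}{\eps}.$$
If $F'-F$ has rank at most one, then \eqref{eq:svd} shows that
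\begin{equation}\label{eq:key}
E(F_s,p_s)\le(1-s)E(F,p)+sE(F',p')+\eps s(1-s)G(c),
\end{equation}
with equality when $F'-F$ is a best approximation of $Lc$ of rank at most one.

The matrix $(Lc)^T(Lc)$ is block diagonal, and so, for $|c|=1$,
\begin{equation}\label{eq:G}
G(c)=\max\Big\{0,\ \frac{(1+\eps)\lambda(c)-1}{\eps},\ \frac{(1+\eps\delta)(w\cdot c)^2-1}{\eps}\Big\},
\end{equation}
where
$$\lambda(c):=\max_{|n|=1}\sum_{j=1}^3c_j^2(\xi_j\cdot n)^2.$$
In particular, $G\ge0$ and $G(w)\ge\delta$. No two of $\xi_1,\xi_2,\xi_3$ are parallel, so $\lambda(c)\le1$ with equality only for $c=\pm e_j$.

We call a function $V$ on $\Delta$ \emph{admissible} if $V(v_k)\ge0$ for all $k$ and
\begin{equation}\label{eq:adm}
V(p_s)\ge(1-s)V(p)+sV(p')+s(1-s)G(p'-p)
\end{equation}
for all $p,p'\in\Delta$ and $s\in(0,1)$. An admissible function is concave, and hence non-negative on $\Delta$.

\textit{Step 2:} We show that, for small $\eps$, there is a smooth admissible function $V$ with $V\le1+6\tau\delta$.

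Let $\widetilde U$ be a mollification of $U$ that is smooth near $\Delta$ and satisfies $|\widetilde U-U|\le\tau\delta$ on $\Delta$. It inherits properties (a), (b) and (c) of Proposition \ref{prop:U} on $\Delta$, and it does not depend on $\eps$. We claim that, for small $\eps$,
\begin{equation}\label{eq:hess}
D^2\widetilde U(p)[c,c]\ge2G(c)-2\tau\delta\qquad\text{for all }p\in\Delta\text{ and }|c|=1.
\end{equation}
The left-hand side is non-negative and uniformly continuous in $(p,c)$. The second entry in \eqref{eq:G} is at most $1$. It is positive only if $\lambda(c)>1/(1+\eps)$, which confines $c$ to an arbitrarily small neighbourhood of the vectors $\pm e_j$ when $\eps$ is small. In that neighbourhood, the left-hand side is at least $2-2\tau\delta$ by (b). Likewise, the third entry is at most $\delta$ and is positive only close to $\pm w$, where the left-hand side is at least $2\delta-2\tau\delta$ by (c). This proves \eqref{eq:hess}.

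Now set
$$V(p):=\max_k\widetilde U(v_k)-\widetilde U(p)+\tau\delta\,(3-|p|^2).$$
Then $V(v_k)\ge0$ and $D^2V[c,c]\le-2G(c)$ for all $c$, so $V$ is admissible. Property (d) gives $V\le(1+\tau\delta)+2\tau\delta+3\tau\delta$, as desired.

\textit{Step 3:} Next, we bound $RW$ from below. With $V$ as in \textit{Step 2}, define
$$f(F):=\min_{p\in\Delta}\big(E(F,p)-\eps V(p)\big).$$
Taking $p=v_k$ and using \eqref{eq:E}, we see that $f\le W$. Suppose that $F'-F$ has rank at most one, and let $p$ and $p'$ attain the minimum for $F$ and $F'$, respectively. By \eqref{eq:key} and \eqref{eq:adm},
$$f(F_s)\le E(F_s,p_s)-\eps V(p_s)\le(1-s)f(F)+sf(F').$$
Hence $f$ is rank-one convex, and \eqref{eq:E} gives
\begin{equation}\label{eq:lower}
RW(F_0)\ge f(F_0)\ge\rho^2-3-\eps(1+6\tau\delta).
\end{equation}

\textit{Step 4:} It remains to bound $QW$ from above.

\textit{Step 4a:} For $p\in\Delta$, let
$$\Gamma(p):=\frac1\eps\inf_F\big(E(F,p)-QW(F)\big).$$
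We verify that $\Gamma$ is admissible. Since $QW\le W$, we have $\Gamma(v_k)\ge0$. Given $p,p',s$ and a matrix $A$, let $B$ be a best approximation of $L(p'-p)$ of rank at most one, and put $F=A-sB$ and $F'=A+(1-s)B$. Then $F_s=A$ and equality holds in \eqref{eq:key}. As $QW$ is rank-one convex, it follows that
$$E(A,p_s)-QW(A)\ge\eps(1-s)\Gamma(p)+\eps s\Gamma(p')+\eps s(1-s)G(p'-p).$$
Taking the infimum over $A$ gives \eqref{eq:adm}. We conclude that $\Gamma\ge0$ on $\Delta$, and that
\begin{equation}\label{eq:Gamma}
\Gamma(p)\ge\tfrac16G(w)\ge\tfrac\delta6\qquad\text{whenever}\qquad p\pm\tfrac1{\sqrt6}w\in\Delta.
\end{equation}

\textit{Step 4b:} Consider the triangular wave $T(t):=1-2\dist(t,2\Z)$, which has mean $0$ and mean square $1/3$. For $x\in\R^4$, put $t_j:=\xi_j\cdot x$ and
$$P(x):=\big(T(t_1),T(t_2),T(t_3)\big).$$
Because $t_3=-t_1-t_2$, this is a periodic function, and its mean values can be computed over the square $(t_1,t_2)\in[-1,1]^2$. In particular, $\mean{|P|^2}=1$.

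The numbers $a_j:=\dist(t_j,2\Z)$ are the mutual distances of the points $0$, $t_1$ and $t_1+t_2$ on the circle $\R/2\Z$. They therefore satisfy the triangle inequalities, and their sum is at most $2$. We have
$$\ell_0(P)=2(a_1+a_2+a_3)-3,\qquad \ell_1(P)=1+2(a_1-a_2-a_3),$$
and similarly for $\ell_2$ and $\ell_3$. Thus $P(x)\in\Delta$ for every $x$.

Suppose that $t_1,t_2\le5/6$ and $t_1+t_2\ge7/6$. Then $a_1=t_1$, $a_2=t_2$ and $a_3=2-t_1-t_2$, so that
$$\ell_0(P)=1\quad\text{and}\quad\mu_j(P)=1-a_j\ge\tfrac16.$$
By \eqref{eq:dirs}, both of the points $P\pm w/\sqrt6$ then belong to $\Delta$. This triangle and its reflection in the origin together make up $1/16$ of the square. Hence, by \eqref{eq:Gamma}, we have $\Gamma(P)\ge\delta/6$ on a set of density $1/16$, and $\Gamma(P)\ge0$ elsewhere.

\textit{Step 4c:} Let $S$ be a periodic primitive of $T$, and define $u\colon\R^4\to\R^7$ by
$$u(x):=\sqrt{1+\eps}\,\big(S(t_1),S(t_2),S(t_3),0,0,0,0\big).$$
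The first three rows of $\nabla u$ coincide with those of $LP$, and the remaining rows vanish. Consequently,
$$LP:\nabla u=|\nabla u|^2=(1+\eps)|P|^2,$$
where the colon denotes the Frobenius inner product. Together with \eqref{eq:E}, this gives
$$E(F_0+\nabla u,P)=\rho^2-3-\eps|P|^2+2F_0:\nabla u,$$
and the last term has mean zero. By the definition of $\Gamma$, we have $QW(F)\le E(F,p)-\eps\Gamma(p)$ for all $F$ and $p$. The quasiconvexity of $QW$ and \textit{Step 4b} now imply that
\begin{equation}\label{eq:upper}
QW(F_0)\le\mean{QW(F_0+\nabla u)}\le\rho^2-3-\eps\Big(1+\frac{\delta}{96}\Big).
\end{equation}
Since $6\tau<1/96$, the theorem follows from \eqref{eq:lower} and \eqref{eq:upper}.
\end{proof}

\begin{remark}
For $c\neq0$, the matrix $Lc$ has rank at least two. Thus, in contrast with \v{S}ver\'ak's example, the space spanned by the wells contains no matrix of rank one.
\end{remark}

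\begin{remark}
We do not claim that the size $7\times4$ is minimal. The construction uses two space dimensions for the three waves and one for each of the two further kinds of layering. It does not decide whether four wells suffice when $d=2$ or $d=3$.
\end{remark}

\begin{corollary}\label{cor:open}
Let $m\ge7$ and $d\ge4$. The compact sets $K'\subseteq\R^{m\times d}$ with $QW_{K'}\neq RW_{K'}$ include a Hausdorff neighbourhood of a four-point set. In particular, there is such a set of every finite cardinality $n\ge4$.
\end{corollary}

\begin{proof}
Adding zero rows and columns to \eqref{eq:L} changes nothing in the proof of Theorem \ref{thm:main}, so we have a four-point example $K\subseteq\R^{m\times d}$. If $K'$ has Hausdorff distance at most $h$ from $K$, then
$$W_{K'}\le(1+h)W_K+h+h^2,$$
and the same holds with $K$ and $K'$ interchanged. These inequalities pass to both envelopes. Hence, the strict inequality at $F_0$ persists for small $h$.
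\end{proof}

\section{Fewer wells}\label{sec:three}

In this section, we show that the number of wells in Theorem \ref{thm:main} is minimal. We combine the Fourier formulation of \cite{K} with the heat extension method of Petermichl and Volberg \cite{PV} and with Theorem \ref{thm:T}. A related result is M\"uller's theorem \cite{Mu2} on diagonal $2\times2$ matrices.

\begin{proposition}\label{prop:three}
If $K\subseteq\R^{m\times d}$ has at most three elements, then $QW_K=RW_K$.
\end{proposition}

\begin{proof}
After a translation, $K=M(K_0)$, where $M\colon\R^2\to\R^{m\times d}$ is linear and $K_0=\{(0,0),(1,0),(0,1)\}$. Write $W:=W_K$. For $A\in\R^{2\times d}$ with columns $A_1,\dots,A_d$, put
$$q(A):=\sum_{a=1}^d|MA_a|^2-\Big|\sum_{a=1}^d(MA_a)f_a\Big|^2,$$
where $f_1,\dots,f_d$ is the standard basis of $\R^d$. If $|n|=1$, then
$$q(c\otimes n)=|Mc|^2-|(Mc)n|^2=\min_{z\in\R^m}|z\otimes n-Mc|^2.$$
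For complex $c$, we set $q(c\otimes n):=q(\operatorname{Re}c\otimes n)+q(\operatorname{Im}c\otimes n)$.

Let $u$ be smooth and $\Z^d$-periodic, and choose a measurable periodic function $P$ with values in $K_0$ such that $W(F+\nabla u)=|F+\nabla u-MP|^2$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\mean{W(F+\nabla u)}\ge|F-M\mean P|^2+\mathcal E,\qquad\mathcal E:=\sum_{k\in\Z^d\setminus\{0\}}q\Big(\widehat P(k)\otimes\frac k{|k|}\Big).
\end{equation}
Fix $\theta>0$ and define, for $p\in\R^2$,
$$\psi(p):=\sup_{F'}\Big(\frac{RW(F')}{1+\theta}-|F'-Mp|^2\Big).$$
This is finite, since $RW(F')\le|F'|^2$. It is continuous, since $\psi(p)+|Mp|^2$ is convex. Moreover, $\psi\le0$ on $K_0$. Splitting $F'$ along the rank-one matrix $((Mc)n)\otimes n$, as in \textit{Step 4a} above, we find that
$$\partial_c^2\psi\ge-2q(c\otimes n)\qquad\text{for all }c\in\R^2\text{ and }|n|=1.$$
It suffices to prove that $\psi(\mean P)\le\mathcal E$. Indeed, \eqref{eq:parseval} then gives $RW(F)\le(1+\theta)\mean{W(F+\nabla u)}$, and Theorem \ref{thm:MD} applies after letting $\theta\to0$.

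Let $\widetilde\psi$ be a mollification of $\psi$. For each $p$, the quadratic form
$$B_p(A):=\sum_aD^2\widetilde\psi(p)[A_a,A_a]+2q(A)$$
is non-negative on matrices of rank one. Let $h>0$. By Theorem \ref{thm:T}, for each $p$ there are numbers $\lambda_{ab}$ such that
\begin{equation}\label{eq:minors}
B_p(A)+h|A|^2+\sum_{a<b}\lambda_{ab}\,(A_{1a}A_{2b}-A_{1b}A_{2a})
\end{equation}
is positive definite. The same numbers work near $p$, so a partition of unity allows us to choose the $\lambda_{ab}$ as smooth functions of $p$.

Let $P_t=(P_t^1,P_t^2)$ be the solution of the heat equation with initial value $P$. We insert $p=P_t$ and $A=\nabla P_t$ into \eqref{eq:minors} and take the mean value. If $\Lambda$ is a primitive of $\lambda_{ab}$ with respect to $p_1$, then
$$\lambda_{ab}(P_t)\,(\partial_aP^1_t\,\partial_bP^2_t-\partial_bP^1_t\,\partial_aP^2_t)=\partial_a\big(\Lambda(P_t)\partial_bP^2_t\big)-\partial_b\big(\Lambda(P_t)\partial_aP^2_t\big),$$
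so the minors contribute nothing. This is the step that fails for four wells, where $P$ has three components. We obtain
$$\frac{\diff}{\diff t}\mean{\widetilde\psi(P_t)}=-\Big\langle\sum_aD^2\widetilde\psi(P_t)[\partial_aP_t,\partial_aP_t]\Big\rangle\le2\mean{q(\nabla P_t)}+h\mean{|\nabla P_t|^2}.$$
Integrating over $0<t<\infty$ and using Parseval's identity, we arrive at
$$\widetilde\psi(\mean P)-\mean{\widetilde\psi(P)}\le\mathcal E+\tfrac h2\mean{|P-\mean P|^2}.$$
Now let $h\to0$ and $\widetilde\psi\to\psi$. Since $\psi(P)\le0$, we get $\psi(\mean P)\le\mathcal E$.
\end{proof}

Together with Corollary \ref{cor:open}, this answers the question from the introduction.

\begin{corollary}
The equality $QW_K=RW_K$ holds for every set $K$ of $n$ matrices, of any common size, if and only if $n\le3$.
\end{corollary}

\end{document}
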